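\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\renewcommand{\r}{\rightarrow}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathcal R}}
\renewcommand{\S}{{\mathcal S}}

\title{Parametricity and Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Moeneclaey: when a generalized algebraic theory is extended by recursively defined unary operations and inductively proved unary equations, the forgetful functor has a right adjoint. For parametricity, this adjoint produces semi-cubical models of type theory.

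We build its value at a model $\D$ as a generated submodel of a plain product $\D\times P\D\times P^2\D\times\cdots$. The required properties hold on the generators, hence everywhere by induction. The proof needs no colimit, no adjoint functor theorem, and no compatibility condition between the factors.
\end{abstract}

\tableofcontents

\section{Overview}

\subsection{Introduction to interpretations}

Parametricity \cite{reynolds,bernardy} attaches a companion $x^*$ to each context, type, substitution and term $x$ of type theory, by recursion on the syntax. A model carrying such operations is called parametric.

Moeneclaey \cite{moeneclaey} isolated the general shape of this situation. An \emph{interpretation} of a generalized algebraic theory $T$ is an extension $T'$ by unary operations defined by recursion and unary equations proved by induction. His main result \cite[Theorem 3]{moeneclaey} provides a right adjoint to the functor between categories of models:
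\begin{eqnarray}
U &:& \Alg_{T'}\r\Alg_T
\end{eqnarray}
In particular every model of type theory gives rise to a parametric one. We reprove this result for all interpretations.

\subsection{Earlier proofs}

The original proof presents initial objects and pushouts as quotient inductive-inductive types, and defines the new operations on them by recursion. This shows that $U$ preserves finite colimits. The theory of locally presentable categories then yields the adjoint.

The argument closest to ours, and the simplest one we know, is the coalgebraic proof in Moeneclaey's thesis \cite{thesis}, which we describe from memory. It builds on a remark of \cite[Section 2.3]{moeneclaey}, credited there to Kaposi, by which the new operations form a section of a projection $\pi:P\C\r\C$. The right adjoint is the limit of a diagram:
\begin{eqnarray}
\D\ \leftarrow\ P\D\ \leftleftarrows\ P^2\D\ \cdots \label{faces}
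\end{eqnarray}
with $n+1$ face maps from $P^{n+1}\D$ to $P^n\D$. On this route one checks that $P$ preserves the limit, that shifting respects the face equations, and that the comparison maps form a cone. An equation such as $x^{**}=x$ is not a condition on the pair $(x,x^*)$, so it calls for a further argument.

Cofree objects of this kind can also be built as limits of towers, as in \cite[Section 4.5]{kolomatskaia} and, dually, \cite{kelly} and \cite[Section 3]{antieau}. For certain notions of model they can be described using modules \cite{monoidal}. The cofree differential rings of Keigher \cite{keigher} and the cofree $\delta$-rings of Joyal \cite{joyal} are early instances.

\subsection{Content of this paper}

We keep the functor $P$, and we borrow two standard ideas from coalgebra. First, the product of the iterates of a product-preserving functor is a cofree coalgebra. Second, a cofree object for a class of coalgebras can be found inside a larger one, by collecting the images of the members of the class \cite{rutten,adamek}. We prove what we need of both.

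Our observation is that these ideas make diagram (\ref{faces}) unnecessary. We take the product of the $P^n\D$, ignoring the faces, and keep the submodel \emph{generated} by the images of models of $T'$. Being a section and satisfying the unary equations are both preserved by constructors, so they pass from the generators to this submodel. Thus no face equation is written or checked, and nested equations cost nothing more.

\begin{itemize}
\item Section \ref{sectionInterpretations} states the definitions and rephrases them using $P$.
\item Section \ref{sectionAdjoint} proves the theorem and computes some examples.
\end{itemize}

\section{Interpretations as sections}
\label{sectionInterpretations}

\subsection{Models and submodels}

Let $T$ be a generalized algebraic theory \cite{cartmell}. It consists of sort symbols, operation symbols (called \emph{constructors}) and equations. We treat all arguments of a constructor as explicit.

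An element $x:A(\gamma)$ of a model is understood to remember its sort symbol $A$ and the tuple $\gamma$, whose entries are its \emph{indices}. A morphism is a map on elements which preserves sort symbols and commutes with indices and constructors. Products of models are computed componentwise. A \emph{submodel} is a set of elements closed under indices and constructors.

Let $X$ be a set of elements closed under indices. Its closure under constructors is a submodel, because the indices of $c(y_1,\dots,y_n)$ are values of terms at $y_1,\dots,y_n$. We call it the submodel \emph{generated} by $X$. A property which holds on $X$ and is preserved by constructors holds on this submodel. This is the induction principle used in Section \ref{sectionAdjoint}.

\subsection{Definition of an interpretation}

We spell out the definition from \cite[Section 2.3]{moeneclaey}. An operation or equation is \emph{unary} when its variables are one element $x:A(\gamma)$ and its indices $\gamma$.

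\begin{definition}
\label{interpretation}
An interpretation of $T$ is a theory $T'=T,O,E,E'$ as follows.
\begin{enumerate}
\item $O$ is a set of unary operations. We gather all those applicable to $x:A(\gamma)$ into one family, possibly empty or infinite:
\begin{eqnarray}
x^* &:& A^*(\gamma,\gamma^*,x) \label{typing}
\end{eqnarray}
Here $A^*$ is a telescope of sorts of $T$, that is, a list in which each entry may depend on the previous ones.

\item $E$ defines these operations by recursion. For each constructor $c$ it contains:
\begin{eqnarray}
c(\vec x)^* &=& c^*(\vec x,\vec x^{\,*}) \label{recursion}
\end{eqnarray}
where $c^*$ is a family of terms of $T$, which has the required type when the $x_i^*$ are treated as variables. These rules compute from each term $u$ of $T$ a family $u^*$ of terms of $T$. For each equation $u=v$ of $T$, we require that $u^*=v^*$ in $T$.

\item $E'$ is a set of unary equations proved by induction. This means that for each constructor $c$, it follows from $T,O,E$ that $c(\vec x)$ satisfies $E'$ whenever all the $x_i$ do.
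\end{enumerate}
\end{definition}

\begin{remark}
The third condition is the sense in which \cite[Section 4.2]{moeneclaey} uses inductive provability. Mere truth in the initial model would make the theorem false: $x\cdot x=x$ holds in the initial monoid, but idempotent monoids are not closed under coproducts of monoids.
\end{remark}

From now on we fix an interpretation $T'$ of $T$.

\subsection{The model of pairs}

Let $\C$ be a model of $T$. We define $P\C$ by letting an arbitrary $x'$ play the role of $x^*$. Its elements of sort $A$, with indices $(\gamma_i,\gamma_i')$, are the pairs $(x,x')$ such that in $\C$:
\begin{eqnarray}
x:A(\gamma) &\text{and}& x':A^*(\gamma,\gamma',x)
\end{eqnarray}
Its constructors are:
\begin{eqnarray}
c\big((x_1,x_1'),\dots,(x_n,x_n')\big) &=& \big(c(\vec x),\,c^*(\vec x,\vec x^{\,\prime})\big)
\end{eqnarray}
We write $\pi(x,x')=x$, and $Pg(x,x')=(g(x),g(x'))$ for a morphism $g$.

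\begin{lemma}
\label{pairs}
This defines a functor $P:\Alg_T\r\Alg_T$ and morphisms $\pi:P\C\r\C$, with the following properties.
\begin{enumerate}
\item[(a)] $P$ preserves products, and sends a submodel $\S$ of $\C$ to a submodel $P\S$ of $P\C$.
\item[(b)] Extending $\C$ to a model of $T,O,E$ amounts to giving a morphism $\sigma:\C\r P\C$ with $\pi\circ\sigma=\id$. A morphism $g$ between two such models preserves $O$ if and only if $\sigma\circ g=Pg\circ\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on a term $u$, its value at the pairs $(x_i,x_i')$ is the pair $(u(\vec x),u^*(\vec x,\vec x^{\,\prime}))$. So the typing of $c^*$ says that each constructor of $P\C$ lands in its declared sort, and the requirement $u^*=v^*$ says that each equation of $T$ holds. Hence $P\C$ is a model, and $\pi$ is a morphism by construction.

Both $A^*$ and $c^*$ are written in the language of $T$. So they are respected by morphisms, are computed componentwise in a product, and are computed in a submodel as in the ambient model. This gives functoriality and (a).

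For (b), write $\sigma(x)=(x,x^*)$. This map commutes with indices exactly when (\ref{typing}) holds, and with constructors exactly when (\ref{recursion}) holds. Finally $\sigma\circ g=Pg\circ\sigma$ reads $g(x)^*=g(x^*)$.
\end{proof}

\section{Constructing right adjoints from traces}
\label{sectionAdjoint}

In this section we fix a model $\D$ of $T$.

\subsection{The model of streams}

Consider the following model of $T$, with projections $q_n:\Q\r P^n\D$:
\begin{eqnarray}
\Q &=& \D\times P\D\times P^2\D\times\cdots
\end{eqnarray}
By Lemma \ref{pairs}(a), $P\Q$ is the product of the $P^{n+1}\D$, with projections $Pq_n$. So dropping the first entry of a stream is a morphism $\tau:\Q\r P\Q$, characterized by $Pq_n\circ\tau=q_{n+1}$.

\begin{lemma}
\label{streams}
For each model $\C$ of $T'$ and each morphism $f:U\C\r\D$, there is a unique morphism $\hat f:U\C\r\Q$ such that:
\begin{eqnarray}
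q_0\circ\hat f=f &\text{and}& \tau\circ\hat f=P\hat f\circ\sigma \label{trace}
\end{eqnarray}
\end{lemma}

\begin{proof}
Write $f_n$ for the component $q_n\circ\hat f$. After composing the second equation with each $Pq_n$, the conditions become $f_0=f$ and $f_{n+1}=Pf_n\circ\sigma$. This is a definition by recursion on $n$.
\end{proof}

\subsection{The submodel generated by traces}

\begin{definition}
A trace is an element of $\Q$ of the form $\hat f(x)$, for some $\C$, $f$ and $x$. We denote by $\R$ the submodel of $\Q$ generated by the traces.
\end{definition}

This makes sense: the traces form a subset of the set of elements of $\Q$, and it is closed under indices because each $\hat f$ is a morphism.

\begin{lemma}
\label{traces}
The restriction of $\tau$ makes $\R$ a model of $T'$, and each $\hat f:\C\r\R$ is a morphism of models of $T'$.
\end{lemma}

\begin{proof}
We show by induction that every $y$ in $\R$ satisfies:
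\begin{eqnarray}
\tau(y)\in P\R &\text{and}& \pi(\tau(y))=y
\end{eqnarray}
For a trace $y=\hat f(x)$, equation (\ref{trace}) gives $\tau(y)=(\hat f(x),\hat f(x^*))$, and both claims follow since $\hat f$ lands in $\R$. They are preserved by constructors, because $\tau$ and $\pi$ are morphisms and $P\R$ is a submodel.

By Lemma \ref{pairs}(b), $\R$ is now a model of $T,O,E$, and (\ref{trace}) says that each $\hat f$ preserves $O$. So $\hat f(x)$ satisfies $E'$, because $x$ does. Constructors preserve $E'$ by Definition \ref{interpretation}, so by induction every element of $\R$ satisfies $E'$.
\end{proof}

\subsection{Main theorem and applications}

\begin{theorem}
\label{main}
For every interpretation $T'$ of $T$, the functor $U:\Alg_{T'}\r\Alg_T$ has a right adjoint. It sends $\D$ to $\R$, with counit $q_0$.
\end{theorem}

\begin{proof}
Let $\C$ be a model of $T'$ and let $f:U\C\r\D$. By Lemma \ref{traces}, $\hat f:\C\r\R$ is a morphism of models of $T'$ with $q_0\circ\hat f=f$. Any such morphism, viewed as a map into $\Q$, satisfies (\ref{trace}) by Lemma \ref{pairs}(b). So it equals $\hat f$ by Lemma \ref{streams}. This is the universal property of the counit.
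\end{proof}

\begin{remark}
The proof also covers the following variants of Definition \ref{interpretation}.
\begin{itemize}
\item In the reformulation by displayed algebras from \cite[Section 2.3]{moeneclaey}, the telescope $A^*$ may contain equations and set-indexed products \cite{kovacs}. Lemma \ref{pairs} holds with the same proof.
\item The equations $E'$ may come in rounds, each round being stated and proved using the previous ones. Then the last induction in Lemma \ref{traces} is run once per round.
\item If $T$ has equations between sorts, one asks that $A^*$ respect them, and counts the identity maps between equated sorts among the constructors.
\end{itemize}
\end{remark}

\begin{remark}
Taking $\C=\R$ and $f=q_0$, the map $\hat f$ is the inclusion of $\R$ in $\Q$. So in the end every element of $\R$ is a trace. The first components of a trace are:
\begin{eqnarray}
f_0(x) &=& f(x)\\
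f_1(x) &=& (f(x),f(x^*))\\
f_2(x) &=& \big((f(x),f(x^*)),(f(x^*),f(x^{**}))\big)
\end{eqnarray}
In general it records $f(x),f(x^*),f(x^{**}),\dots$ with repetitions. So computing the right adjoint means finding which such sequences occur.
\end{remark}

\begin{example}
For sets with an endofunction, $PX=X\times X$. Every sequence occurs, as one sees by taking for $\C$ the natural numbers with the successor. The right adjoint sends $X$ to $X^{\mathbb N}$ with the shift.
\end{example}

\begin{example}
Let $T$ be the theory of monoids, with $e^*=e$ and $(x\cdot y)^*=y^*\cdot x^*$. Then $PM=M\times M^{\mathrm{op}}$. We compare two choices of $E'$.
\begin{itemize}
\item The equations $x\cdot x^*=e$ and $x^*\cdot x=e$ give groups. A trace is determined by the invertible element $f(x)$, and each invertible element occurs with $\C=\mathbb Z$. We get the group of units of $M$.
\item The nested equation $x^{**}=x$ gives monoids with involution. A trace is determined by $(f(x),f(x^*))$. Each pair occurs, with $\C=M\times M^{\mathrm{op}}$ under the swap and $f$ the first projection. So the right adjoint sends $M$ to this $\C$.
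\end{itemize}
\end{example}

\begin{example}
Unary parametricity is an interpretation of type theory by \cite[Theorem 1]{moeneclaey}. A context of $P\D$ is a context of $\D$ together with a type over it. The trace of a context lists its image and the images of its iterated companions:
\begin{eqnarray}
\Gamma &:& \mathrm{Ctx}\\
\Gamma^* &:& \mathrm{Ty}\ \Gamma\\
\Gamma^{**} &:& \mathrm{Ty}\ (x:\Gamma,\,\Gamma^*(x),\,\Gamma^*(x))\\
&\vdots& \nonumber
\end{eqnarray}
These are the unary semi-cubical contexts described in \cite[Section 4.3]{moeneclaey}.
\end{example}

\section{Conclusion}

We obtained the right adjoint from one product, one recursion on natural numbers and two inductions on a generated submodel. Preservation of colimits by $U$, which is the hard step in \cite{moeneclaey}, is now a consequence. The assumption that $T$ is finitary was never used.

The price is that the definition of a trace quantifies over all models of $T'$. This is harmless in set theory, but it is impredicative and does not list the equations defining $\R$ inside $\Q$. When such a list is wanted, diagram (\ref{faces}) remains the appropriate tool.

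\end{document}
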